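\documentclass[12pt,twoside]{amsart}
\usepackage{latexsym,amssymb,amsmath,hyperref}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\pol}{pol}
\def\D{{\mathcal D}}
\def\w{\omega}

\begin{document}

\title{Short proofs for edge ideals of weighted oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Edge ideal, weighted oriented graph, regular sequence, linear quotients.}
\subjclass[2020]{Primary 13F55; Secondary 05C22, 05E40, 13H10.}

\begin{abstract}
Let $\D$ be a weighted oriented graph with a perfect matching of pendant edges. H\`a, Lin, Morey, Reyes and Villarreal determined when its edge ideal $I(\D)$ is Cohen--Macaulay, and showed that the polarization of $I(\D)$ then has dual linear quotients. We give a short proof of their theorem from first principles. The proof shows that the dual linear quotients exist for all weights and orientations, as those authors expected. We also obtain a short proof of their classification of Cohen--Macaulay weighted oriented bipartite graphs.
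\end{abstract}

\maketitle

\section{Introduction}

A \emph{weighted oriented graph} $\D$ is obtained from a finite simple graph $G$, its \emph{underlying graph}, by directing every edge and attaching a positive integer $\w(v)$ to every vertex $v$. We write $(u,v)$ for an edge with \emph{tail} $u$ and \emph{head} $v$. Taking the vertices as the variables of a polynomial ring $R$ over a field $K$, one forms the \emph{edge ideal}
$$I(\D)=\big(uv^{\w(v)} ~\big|~ (u,v)\in E(\D)\big).$$
The weight of a \emph{source}, that is, of a vertex with no incoming edge, does not appear in $I(\D)$, and we always take it to be $1$. It is customary to give sinks weight $1$ as well, but our arguments allow them any weight. We call $\D$ (sequentially) Cohen--Macaulay when $R/I(\D)$ is so.

Villarreal \cite{V} proved that a graph with a perfect matching of pendant edges, or \emph{whiskers}, has a Cohen--Macaulay edge ideal. With weights this can fail. Weighted oriented forests were treated in \cite{GMSVV}, and unmixedness was studied in \cite{PRT}. Our purpose is to give a simpler proof of the following result, which is the main theorem of H\`a, Lin, Morey, Reyes and Villarreal \cite[Theorem 1.1]{HLMRV}.

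\begin{theorem}[Theorems \ref{thm.cm} and \ref{thm.lq}]\label{thm.main}
Let $\D$ be a weighted oriented graph whose underlying graph has a perfect matching $\{x_1,y_1\},\dots,\{x_r,y_r\}$ in which every $y_i$ is a leaf. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $\D$ is Cohen--Macaulay;
\item[(b)] $I(\D)$ is unmixed;
\item[(c)] $\w(x_s)=1$ whenever $(x_s,y_s)\in E(\D)$.
\end{enumerate}
When they hold,
\begin{enumerate}
\item[(d)] the polarization $I(\D)^{\pol}$ has dual linear quotients.
\end{enumerate}
\end{theorem}

In \cite{HLMRV}, the implication (b) $\Rightarrow$ (c) rests on the theory of strong vertex covers from \cite{PRT}. The implication (c) $\Rightarrow$ (a) uses a depth lemma for free variables and a comparison with the polarization of an Artinian ideal. We replace both arguments by one observation (Lemma \ref{lem.key}): if each difference $x_i-y_i$ is regular on $R/I(\D)$, then these differences form a regular sequence. The reason is that setting $y_j=x_j$ for $j<k$ changes no generator involving $x_k$ or $y_k$. Whether a single difference is regular is decided by looking at one monomial.

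Differences of matched variables are a familiar tool. Crupi, Rinaldo and Terai \cite{CRT} used them for very well-covered graphs. Brennan and Morey \cite{BM} determined when they are regular modulo an unweighted edge ideal and built regular sequences from them; see also \cite{FHM}. The work closest to Lemma \ref{lem.key} is that of Seyed Fakhari, Shibata, Terai and Yassemi \cite[Theorem 3.7]{SSTY} on edge-weighted graphs, and that of Herzog, Hibi and Moradi \cite[Theorem 2.1]{HHM} on ideals of K\"onig type. Both require the unmixedness of further ideals obtained by modifying the given one. In Lemma \ref{lem.key} only the given ideal has to be examined.

Most of the work in the original proof of Theorem \ref{thm.main} goes into (d). A further case analysis \cite[Theorem 1.2]{HLMRV} gives (d) when (c) fails at exactly one whisker, and the general case is left as an expectation in \cite[Remark 4.5]{HLMRV}. Our argument makes no use of (c), so it settles all cases at once. We know of no earlier proof of the general case.

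\begin{theorem}[Theorem \ref{thm.lq}]\label{thm.intro2}
Statement {\rm (d)} of Theorem \ref{thm.main} holds whether or not {\rm (a)--(c)} do. Hence every $\D$ with a perfect matching of whiskers is sequentially Cohen--Macaulay.
\end{theorem}

As in \cite{HLMRV}, we exchange one vertex of a vertex cover for another; the study of whiskers through dual linear quotients goes back to Francisco and H\`a \cite{FH}. The simplification comes from ordering the minimal covers by an additive cost. Removing vertices never raises the cost, so we need not check that an exchange produces a \emph{minimal} cover, nor keep track of the sizes of covers. These checks account for the preparatory lemmas in \cite[Sections 3 and 4]{HLMRV}.

Lemma \ref{lem.key} also yields the remaining main result of that paper \cite[Theorem 1.3]{HLMRV}. Here $N_G(v)$, $N_\D^+(v)$ and $N_\D^-(v)$ are the sets of neighbors, out-neighbors and in-neighbors of $v$.

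\begin{theorem}[Theorem \ref{thm.bip}]\label{thm.intro3}
Suppose that the underlying graph $G$ of $\D$ is bipartite and has no isolated vertices. Then $\D$ is Cohen--Macaulay if and only if the two sides of $G$ can be labeled $x_1,\dots,x_r$ and $y_1,\dots,y_r$ so that:
\begin{enumerate}
\item[(a)] every $\{x_i,y_i\}$ is an edge of $G$;
\item[(b)] $\{x_i,y_j\}\in E(G)$ implies $i\le j$;
\item[(c)] $\{x_i,y_j\},\{x_j,y_k\}\in E(G)$ with $i<j<k$ implies $\{x_i,y_k\}\in E(G)$;
\item[(d)] whenever $\w(y_j)\ge 2$ and $x_i\in N_\D^+(y_j)$, we have $N_G(y_i)\subseteq N_\D^+(y_j)$, and every vertex of $N_\D^-(y_i)$ has weight $1$;
\item[(e)] whenever $\w(x_j)\ge 2$ and $y_i\in N_\D^+(x_j)$, we have $N_G(x_i)\subseteq N_\D^+(x_j)$, and every vertex of $N_\D^-(x_i)$ has weight $1$.
\end{enumerate}
\end{theorem}

The proof in \cite{HLMRV}, like that of the extension to K\"onig graphs by Pitones, Reyes and Villarreal \cite[Theorem 4.3]{PRV}, is an induction through colon ideals and auxiliary graphs. It takes as input the classification of unmixed ideals in \cite{PRT} and the unweighted case, which is due to Herzog and Hibi \cite{HH}. Our proof needs no auxiliary graphs and assumes neither result.

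Section \ref{sec.prel} lists the standard facts that we use. The equivalences in Theorem \ref{thm.main} are proved in Section \ref{sec.cm}, and statement (d) is proved, independently, in Section \ref{sec.lq}. Section \ref{sec.bip} treats bipartite graphs.

\section{Preliminaries}\label{sec.prel}

Our references for commutative algebra and monomial ideals are \cite{BH, HHbook}. An ideal is \emph{unmixed} if all of its associated primes have the same height. Let $I\subset R$ be a homogeneous ideal. If $R/I$ has a regular sequence of $\dim R/I$ linear forms, then it is Cohen--Macaulay. If $R/I$ is Cohen--Macaulay, then $I$ is unmixed, and every homogeneous system of parameters of $R/I$, in any order, is a regular sequence. The associated primes of a monomial ideal are generated by variables.

\begin{definition}
Let $I$ be a monomial ideal and let $x,y$ be distinct variables. A \emph{witness} for $x,y$ modulo $I$ is a monomial $m\notin I$ such that $xm\in I$ and $ym\in I$.
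\end{definition}

The following fact is well known.

\begin{lemma}\label{lem.witness}
For a monomial ideal $I\subset R$ and distinct variables $x,y$, the following are equivalent:
\begin{enumerate}
\item $x-y$ is regular on $R/I$;
\item no associated prime of $I$ contains both $x$ and $y$;
\item there is no witness for $x,y$ modulo $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime generated by variables contains $x-y$ exactly when it contains $x$ and $y$, so (1) $\Leftrightarrow$ (2). Condition (2) says that $I:(x,y)=I$. So does (3), because $I:(x,y)$ is a monomial ideal.
\end{proof}

For $\{u,v\}\in E(G)$ we denote by $f_{uv}=f_{vu}$ the corresponding generator of $I(\D)$, whatever the direction of the edge. The exponent of $u$ in a monomial $m$ is $\deg_u m$. Thus $1\le \deg_u f_{uv}\le \w(u)$. The vertices of a path are always distinct.

The \emph{polarization} $I^{\pol}$ of a monomial ideal $I$ is obtained by replacing each power $x_i^a$ in each minimal generator by a product $x_{i,1}\cdots x_{i,a}$ of new variables. The supports of the minimal generators of a squarefree monomial ideal $J$ are the edges of a hypergraph $H(J)$. A \emph{cover} of a hypergraph is a set of vertices that meets every edge. The \emph{Alexander dual} $J^\vee$ is minimally generated by the monomials $m_C=\prod_{v\in C}v$, where $C$ runs over the minimal covers of $H(J)$.

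\begin{definition}
A squarefree monomial ideal $J$ has \emph{dual linear quotients} if the minimal covers of $H(J)$ can be ordered so that, for every $C$ after the first, the ideal $(m_{C'} \mid C' \text{ precedes } C):m_C$ is generated by variables.
\end{definition}

Note that this colon ideal is generated by the monomials $m_{C'\setminus C}$ with $C'$ preceding $C$. The next result is needed only for the last sentence of Theorem \ref{thm.intro2}.

\begin{theorem}[\protect{\cite[Section 8.2]{HHbook} and \cite{Faridi}}]\label{thm.scm}
If $I\subset R$ is a monomial ideal and $I^{\pol}$ has dual linear quotients, then $R/I$ is sequentially Cohen--Macaulay.
\end{theorem}

\section{Cohen--Macaulay oriented graphs with whiskers}\label{sec.cm}

From now on $I=I(\D)$. This section proves the equivalences in Theorem \ref{thm.main}. The two lemmas are stated so that they apply to bipartite graphs as well.

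\begin{lemma}\label{lem.key}
Suppose that $G$ has a perfect matching $\{x_1,y_1\},\dots,\{x_r,y_r\}$ such that
\begin{equation}\label{eq.tri}
N_G(y_j)\subseteq\{x_1,\dots,x_j\}\quad\text{for all } j.
\end{equation}
Then the following are equivalent:
\begin{enumerate}
\item $R/I$ is Cohen--Macaulay;
\item $I$ is unmixed;
\item each $x_k-y_k$ is regular on $R/I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every prime containing $I$ contains a variable from each of the $r$ matched pairs, and $I\subseteq(x_1,\dots,x_r)$. Hence $I$ has height $r$ and $\dim R/I=r$.

The implication (1) $\Rightarrow$ (2) is standard. If (2) holds, then every associated prime is generated by $r$ variables, so it contains exactly one from each pair. Lemma \ref{lem.witness} gives (3).

Assume (3). To obtain (1) we show that $x_1-y_1,\dots,x_r-y_r$ is a regular sequence on $R/I$. Fix $k$, let $R'\subseteq R$ be the polynomial ring on the variables other than $y_1,\dots,y_{k-1}$, and let $\phi\colon R\to R'$ substitute $x_j$ for $y_j$ for all $j<k$. Then
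$$R/(I,x_1-y_1,\dots,x_{k-1}-y_{k-1})\cong R'/\phi(I).$$
If $x_k-y_k$ is not regular on this ring, there is a witness $m\in R'$ for $x_k,y_k$ modulo the monomial ideal $\phi(I)$. Choose a generator $f$ of $I$ such that $\phi(f)$ divides $x_km$. Since $\phi(f)$ does not divide $m$, the variable $x_k$ occurs in $f$. By \eqref{eq.tri}, neither $x_k$ nor $y_k$ is adjacent to any $y_j$ with $j<k$. Therefore $\phi(f)=f$, and $x_km\in I$. In the same way $y_km\in I$. Finally $m\notin I$, because $\phi(m)=m\notin\phi(I)$. So $m$ is a witness modulo $I$, contrary to (3).
\end{proof}

\begin{lemma}\label{lem.edge}
Let $(x,y)\in E(\D)$ be an edge that lies in no triangle of $G$.
\begin{enumerate}
\item If $\w(x)\ge 2$, then there is a witness for $x,y$ modulo $I$.
\item If $\w(x)=1$ and $m$ is such a witness, then $G$ contains a path $u,x,y,v$ with $f_{ux}\mid xm$ and $f_{yv}\mid ym$.
\end{enumerate}
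\end{lemma}

\begin{proof}
(1) Since $x$ is not a source, there is an edge $(u,x)$. The only generators in the variables $u,x,y$ are $ux^{\w(x)}$ and $xy^{\w(y)}$. Hence $ux^{\w(x)-1}y^{\w(y)-1}$ is a witness.

(2) Take generators $f\mid xm$ and $g\mid ym$. Neither divides $m$, so $x\mid f$, $y\mid g$, $\deg_xm<\w(x)=1$ and $\deg_ym<\w(y)$. It follows that $xy^{\w(y)}$ divides neither $xm$ nor $ym$. Thus $f=f_{ux}$ and $g=f_{yv}$ with $u\ne y$ and $v\ne x$. As there is no triangle, $u\neq v$.
\end{proof}

\begin{theorem}\label{thm.cm}
Suppose that $G$ has a perfect matching $\{x_1,y_1\},\dots,\{x_r,y_r\}$ in which every $y_i$ is a leaf. Then conditions {\rm (a), (b)} and {\rm (c)} of Theorem \ref{thm.main} are equivalent.
\end{theorem}

\begin{proof}
Condition \eqref{eq.tri} holds, so by Lemma \ref{lem.key} both (a) and (b) say that every $x_s-y_s$ is regular on $R/I$. A whisker lies in no triangle and is not the middle edge of a path on four vertices. By Lemmas \ref{lem.witness} and \ref{lem.edge}, $x_s-y_s$ is therefore regular exactly when the tail of that whisker has weight $1$. This is automatic if the tail is $y_s$, which is then a source. What remains is (c).
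\end{proof}

\begin{remark}
The proof of Lemma \ref{lem.key} does not look at exponents. It applies to any monomial ideal for which the supports of the minimal generators are the edges of a graph with a perfect matching satisfying \eqref{eq.tri}. This includes the edge-weighted ideals of \cite[Theorem 3.7]{SSTY}.
\end{remark}

\section{Whiskered oriented graphs with arbitrary weights}\label{sec.lq}

We turn to statement (d) of Theorem \ref{thm.main}. It depends on just two features of the polarization, which we isolate first.

\begin{lemma}\label{lem.cost}
Let $J$ be a squarefree monomial ideal, and let $T$ be a set of vertices of $H(J)$ such that:
\begin{enumerate}
\item for each $t\in T$ there is an edge $e_t$ with $e_t\cap T=\{t\}$ such that every edge meeting $e_t$ contains $t$;
\item any two of the sets $e\setminus T$, where $e$ is an edge, are disjoint or nested.
\end{enumerate}
Then $J$ has dual linear quotients.
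\end{lemma}

\begin{proof}
Give the vertices of $T$ cost $0$, and give the other vertices distinct positive costs. Write $c$ for the cost of a vertex and for the total cost of a set. Order the minimal covers by nondecreasing cost, breaking ties arbitrarily, and let $C'$ precede $C$. We claim that
\begin{equation}\label{eq.swap}
(C\setminus\{u\})\cup\{z\}\ \text{ is a cover for some } u\in C,\ z\in C'\setminus C \text{ with } c(z)<c(u).
\end{equation}
This suffices. Indeed, any minimal cover $C''$ contained in this cover is cheaper than $C$, so it precedes $C$. Since $C$ is minimal, $C''\setminus C=\{z\}$. Thus the colon ideal at $C$ contains the variable $z$, which divides $m_{C'\setminus C}$.

\smallskip
\noindent{\bf Case 1:} some $t\in T$ lies in $C'\setminus C$. Choose $u\in C\cap e_t$. By (1), $u\notin T$ and every edge containing $u$ contains $t$. So \eqref{eq.swap} holds with $z=t$.

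\smallskip
\noindent{\bf Case 2:} $C'\cap T\subseteq C$. Let $P_1,\dots,P_k$ be the distinct inclusion-minimal sets among the $e\setminus T$, where $e$ runs over the edges disjoint from $C\cap T$. They are pairwise disjoint by (2). For a set $W$ disjoint from $T$, the union $(C\cap T)\cup W$ is a cover if and only if $W$ meets every $P_j$. By the minimality of $C$, it follows that $C\setminus T=\{u_1,\dots,u_k\}$ with $u_j\in P_j$. Since $(C\cap T)\cup(C'\setminus T)$ contains the cover $C'$, we can also choose $z_j\in C'\cap P_j$ for each $j$.

If $c(z_j)<c(u_j)$ for some $j$, then $u=u_j$ and $z=z_j$ satisfy \eqref{eq.swap}. Otherwise
$$c(C)\ \ge\ c(C')\ \ge\ \sum_j c(z_j)\ \ge\ \sum_j c(u_j)\ =\ c(C).$$
The costs outside $T$ are positive and distinct, so equality throughout forces $C'\setminus T=C\setminus T$. Then $C'\subseteq C$, which is impossible for distinct minimal covers.
\end{proof}

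The following theorem completes the proofs of Theorems \ref{thm.main} and \ref{thm.intro2}.

\begin{theorem}\label{thm.lq}
Suppose that $G$ has a perfect matching $\{x_1,y_1\},\dots,\{x_r,y_r\}$ in which every $y_i$ is a leaf. Then $I(\D)^{\pol}$ has dual linear quotients, and $\D$ is sequentially Cohen--Macaulay.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem.cost} with $T=\{x_{1,1},\dots,x_{r,1}\}$. Every generator of $I$ involving $x_i$ or $y_i$ is divisible by $x_i$. Hence (1) holds for $t=x_{i,1}$, with $e_t$ the edge coming from the $i$th whisker.

For (2), put $A_i=\{x_{i,j}\mid 2\le j\le \w(x_i)\}$. According as an edge $e$ comes from $(x_l,x_i)$, from $(y_i,x_i)$ or from $(x_i,y_i)$, the set $e\setminus T$ is
$$A_i,\qquad A_i\cup\{y_{i,1}\}\qquad\text{or}\qquad\{y_{i,1},\dots,y_{i,\w(y_i)}\}.$$
Sets with different indices $i$ are disjoint, and for each $i$ only one of the last two types occurs. So (2) holds. The last assertion follows from Theorem \ref{thm.scm}.
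\end{proof}

\begin{example}
The ideal $I=(y_1x_1^2,\,x_1x_2^2,\,x_2y_2)$ violates condition (c) of Theorem \ref{thm.main}, and $x_1x_2$ is a witness for $x_2,y_2$. Give $x_{1,2},y_{1,1},x_{2,2},y_{2,1}$ the costs $1,2,3,4$. The generators of $(I^{\pol})^\vee$ are then ordered as
$$x_{1,1}x_{2,1},\quad x_{1,2}x_{2,1},\quad y_{1,1}x_{2,1},\quad x_{1,1}y_{2,1},\quad x_{1,2}x_{2,2}y_{2,1},\quad y_{1,1}x_{2,2}y_{2,1}.$$
The successive colon ideals are $(x_{1,1})$, $(x_{1,1},x_{1,2})$, $(x_{2,1})$, $(x_{1,1},x_{2,1})$ and $(x_{1,1},x_{1,2},x_{2,1})$.
\end{example}

\section{Weighted oriented bipartite graphs}\label{sec.bip}

Throughout this section $G$ is bipartite. Given a perfect matching, write $p'$ for the vertex matched with $p$, and consider two conditions:
\begin{enumerate}
\item[(P)] for every path $u,p,p',v$ in $G$, we have $\{u,v\}\in E(G)$;
\item[(W)] if $(u,p)\in E(\D)$ and $\w(u)\ge 2$, then $N_G(p')\subseteq N_\D^+(u)$.
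\end{enumerate}
The first is due to Favaron \cite{Favaron}, and the second is taken from \cite{PRV}. Condition (W) is equivalent to conditions (d) and (e) of Theorem \ref{thm.intro3} together, since their clauses about weight $1$ follow from it, as observed in \cite[Lemma 3.3]{PRV}. Indeed, if $(u,p)$ and $(v,p')$ were edges with $\w(u),\w(v)\ge2$, then (W) would make both $(u,v)$ and $(v,u)$ edges.

The unweighted case of the next lemma is contained in \cite[Theorem 3.6]{BM}.

\begin{lemma}\label{lem.PW}
Fix a perfect matching of $G$. Every difference $p-p'$ is regular on $R/I$ if and only if {\rm (P)} and {\rm (W)} hold. In that case the tail of every matching edge has weight $1$.
\end{lemma}

\begin{proof}
$(\Rightarrow)$ The tails of the matching edges have weight $1$ by Lemma \ref{lem.edge}(1), so $\deg_pf_{pp'}=\w(p)$ for every vertex $p$. Given a path $u,p,p',v$, put
$$m=\frac{f_{up}\,f_{p'v}}{pp'}.$$
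Then $pm,p'm\in I$, and so $m\in I$ by Lemma \ref{lem.witness}. The exponents of $p$ and $p'$ show that none of $f_{up}$, $f_{pp'}$, $f_{p'v}$ divides $m$. Since $G$ is bipartite, the only other possible edge on these four vertices is $\{u,v\}$. Hence it is an edge and $f_{uv}\mid m$. This proves (P).

Now let $(u,p)\in E(\D)$ with $\w(u)\ge2$, so that $u\ne p'$, and let $v\in N_G(p')$. If $v=p$, then $v\in N_\D^+(u)$. Otherwise $u,p,p',v$ is a path, and the monomial $m$ above has $\deg_um=1<\w(u)$. Since $f_{uv}\mid m$, the edge $\{u,v\}$ is directed from $u$ to $v$. This proves (W).

$(\Leftarrow)$ If the tail $u$ of a matching edge had $\w(u)\ge 2$, then (W) with $p=u'$ would make $u$ a source, and sources have weight $1$. So Lemma \ref{lem.edge}(2) applies: if $m$ is a witness for $p,p'$, there is a path $u,p,p',v$ with $f_{up}\mid pm$ and $f_{p'v}\mid p'm$. By (P), after reversing the path if necessary, $(v,u)\in E(\D)$. We have $\deg_uf_{up}=\w(u)$, for otherwise $(u,p)\in E(\D)$ and $\w(u)\ge2$, and (W) would give $(u,v)\in E(\D)$. Therefore the generator $vu^{\w(u)}$ divides $m$, a contradiction. So there is no witness, and $p-p'$ is regular.
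\end{proof}

We shall use K\"onig's theorem (see \cite{Rizzi}): in a bipartite graph, the largest size of a matching equals the smallest size of a cover. The partial order in the proof below is the one used in \cite{HH}.

\begin{theorem}\label{thm.bip}
Suppose that $G$ is bipartite and has no isolated vertices. Then $\D$ is Cohen--Macaulay if and only if the two sides of $G$ have a labeling that satisfies conditions {\rm (a)--(e)} of Theorem \ref{thm.intro3}.
\end{theorem}

\begin{proof}
$(\Leftarrow)$ Conditions (a) and (b) give a perfect matching that satisfies \eqref{eq.tri}. In a path $x_i,y_j,x_j,y_k$ we have $i<j<k$ by (b), so (c) gives (P). Conditions (d) and (e) give (W). By Lemmas \ref{lem.PW} and \ref{lem.key}, $\D$ is Cohen--Macaulay.

$(\Rightarrow)$ The minimal covers of $G$ generate the minimal primes of $I$, so they all have the same size $r$. Both sides of $G$ are minimal covers. Hence $\dim R/I=r$, and K\"onig's theorem gives a perfect matching $\{x_1,y_1\},\dots,\{x_r,y_r\}$ with all the $x_i$ on one side. Modulo $I$ and the $r$ differences $x_i-y_i$, every variable is nilpotent. These differences are thus a system of parameters of $R/I$, and hence a regular sequence in any order. Lemma \ref{lem.PW} gives (P) and (W), and so (d) and (e).

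Write $i\preceq j$ if $\{x_i,y_j\}\in E(G)$. This relation is reflexive, and it is transitive by (P). Suppose that $i\preceq j\preceq i$ with $i\ne j$, and let $I'$ be obtained from $I$ by substituting $x_i$ for $y_i$. The tails of the matching edges have weight $1$, so the resulting generators that involve only $x_i,x_j,y_j$ are
$$x_i^{\w(x_i)+\w(y_i)},\qquad x_j^{\w(x_j)}y_j^{\w(y_j)},\qquad x_i^{\alpha}x_j^{a},\qquad x_i^{\beta}y_j^{b},$$
with positive exponents $\alpha\le\w(y_i)$, $\beta\le\w(x_i)$, $a\le\w(x_j)$ and $b\le\w(y_j)$. Then
$$x_i^{\w(x_i)+\w(y_i)-1}\,x_j^{a-1}\,y_j^{b-1}$$
is a witness for $x_j,y_j$ modulo $I'$. This is impossible, because $x_i-y_i,\,x_j-y_j$ is a regular sequence on $R/I$. So $\preceq$ is a partial order. Renumbering the pairs along a linear extension gives (a), (b) and (c), and does not affect (d) or (e).
\end{proof}

Finally, we recover \cite[Corollary 5.3]{HLMRV}. The same statement for arbitrary graphs was conjectured in \cite{PRT} and disproved in \cite{SSTY}.

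\begin{corollary}
Suppose that $G$ is bipartite and has no isolated vertices. If the unweighted edge ideal $I(G)$ is Cohen--Macaulay and $I(\D)$ is unmixed, then $\D$ is Cohen--Macaulay.
\end{corollary}

\begin{proof}
Theorem \ref{thm.bip}, applied with all weights equal to $1$, gives a perfect matching that satisfies \eqref{eq.tri}. Now apply Lemma \ref{lem.key} to $\D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} J. Brennan and S. Morey, \emph{Regular edges, matchings and Hilbert series}, arXiv:2412.10335.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CRT} M. Crupi, G. Rinaldo and N. Terai, \emph{Cohen--Macaulay edge ideal whose height is half of the number of vertices}, Nagoya Math. J. \textbf{201} (2011), 117--131.

\bibitem{Faridi} S. Faridi, \emph{Monomial ideals via square-free monomial ideals}, in: Commutative Algebra, Lect. Notes Pure Appl. Math. \textbf{244}, Chapman \& Hall/CRC, 2006, 85--114.

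\bibitem{Favaron} O. Favaron, \emph{Very well covered graphs}, Discrete Math. \textbf{42} (1982), 177--187.

\bibitem{FHM} L. Fouli, T. H. H\`a and S. Morey, \emph{Regular sequences of linear forms on monomial ideals}, arXiv:2606.15125.

\bibitem{FH} C. A. Francisco and H. T. H\`a, \emph{Whiskers and sequentially Cohen--Macaulay graphs}, J. Combin. Theory Ser. A \textbf{115} (2008), 304--316.

\bibitem{GMSVV} P. Gimenez, J. Mart\'{\i}nez-Bernal, A. Simis, R. H. Villarreal and C. E. Vivares, \emph{Symbolic powers of monomial ideals and Cohen--Macaulay vertex-weighted digraphs}, in: Singularities, Algebraic Geometry, Commutative Algebra, and Related Topics, Springer, 2018, 491--510.

\bibitem{HLMRV} H. T. H\`a, K.-N. Lin, S. Morey, E. Reyes and R. H. Villarreal, \emph{Edge ideals of oriented graphs}, Internat. J. Algebra Comput. \textbf{29} (2019), 535--559. Numbering follows arXiv:1805.04167.

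\bibitem{HH} J. Herzog and T. Hibi, \emph{Distributive lattices, bipartite graphs and Alexander duality}, J. Algebraic Combin. \textbf{22} (2005), 289--302.

\bibitem{HHbook} J. Herzog and T. Hibi, \emph{Monomial Ideals}, Graduate Texts in Mathematics \textbf{260}, Springer, 2011.

\bibitem{HHM} J. Herzog, T. Hibi and S. Moradi, \emph{Graded ideals of K\"onig type}, arXiv:2103.07755.

\bibitem{PRT} Y. Pitones, E. Reyes and J. Toledo, \emph{Monomial ideals of weighted oriented graphs}, Electron. J. Combin. \textbf{26} (2019), no.~3, Paper 3.44.

\bibitem{PRV} Y. Pitones, E. Reyes and R. H. Villarreal, \emph{Unmixed and Cohen--Macaulay weighted oriented K\"onig graphs}, arXiv:1909.13295.

\bibitem{Rizzi} R. Rizzi, \emph{A short proof of K\"onig's matching theorem}, J. Graph Theory \textbf{33} (2000), 138--139.

\bibitem{SSTY} S. A. Seyed Fakhari, K. Shibata, N. Terai and S. Yassemi, \emph{Cohen--Macaulay edge-weighted edge ideals of very well-covered graphs}, arXiv:2003.12379.

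\bibitem{V} R. H. Villarreal, \emph{Cohen--Macaulay graphs}, Manuscripta Math. \textbf{66} (1990), 277--293.

\end{thebibliography}

\end{document}
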